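\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PG}{\mathcal{P}G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Lg}{\mathbf{L}\mathfrak{g}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Sz}{\mathsf{S}}
\newcommand{\Cl}{\C l}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\per}{\on{per}}
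\newcommand{\sgn}{\on{sgn}}
\newcommand{\Ores}{\on{O}_{\on{res}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Spinor modules without cross-sections]{Spinor modules for Hamiltonian loop group spaces, without cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides, Meinrenken and Song proved that a proper Hamiltonian loop group space becomes strongly symplectic after a completion of its tangent bundle, and that the completion carries an invariant compatible complex structure in a distinguished polarization. We give a short global proof. Using two cut-off functions on the real line, we write the symplectic form as a family of skew-adjoint operators that agree with the Hilbert transform up to Hilbert--Schmidt terms. The complex structure is the polar part of this family. The same family yields the twisted $\Spin_c$-structure of the associated quasi-Hamiltonian space, and its abelianization.
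\end{abstract}
\maketitle

\section{Introduction}
Fix a compact connected Lie group $G$, an $\Ad$-invariant inner product on $\g$, and a number $s>\frac12$. Write $H^r$ for the maps from $S^1=\R/\Z$ to $\g$ of Sobolev class $r$, and $\la\cdot,\cdot\ra$ for the pairing given by integration. The $G$-valued loops of class $s$ form a Banach Lie group $LG$, with Lie algebra $L\g=H^s$. We regard $\A=H^{s-1}$ as the space of connections on the circle, with the gauge action
\[ \lambda\cdot\mu=\Ad_\lambda\mu-\partial\lambda\,\lambda^{-1}. \]
A \emph{proper Hamiltonian $LG$-space} consists of a Banach $LG$-manifold $\M$, an invariant closed 2-form $\omega$, and a proper equivariant smooth map $\Phi\colon\M\to\A$, such that $\omega^\flat\colon T\M\to T^*\M$ is injective and
\begin{equation}\label{eq:moment}
\iota(\xi_\M)\omega=-\la d\Phi,\xi\ra,\qquad \xi\in L\g.
\end{equation}
A 2-form is \emph{strongly} symplectic if $\omega^\flat$ is bijective. To achieve this, Loizides, Meinrenken and Song \cite{LMS} enlarge the orbit directions from $L\g$ to $\ol{L}\g=H^{1/2}$, by setting
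\begin{equation}\label{eq:completion}
\ol{T}\M=(T\M\times\ol{L}\g)\big/\{(\xi_\M,-\xi)\mid \xi\in L\g\}.
\end{equation}
The purpose of this article is to give a simpler proof of their main result \cite[Theorems 1.1 and 1.2]{LMS}. A \emph{polarization} is a class of complex structures modulo Hilbert--Schmidt operators.

\begin{theorem}\label{th:main}
Let $(\M,\omega,\Phi)$ be a proper Hamiltonian $LG$-space.
\begin{enumerate}
\item $\ol{T}\M$ is a smooth $LG$-equivariant Hilbert bundle in which $T\M$ is dense, and $\omega$ extends to a strongly symplectic form on it.
\item $\ol{T}\M$ has a distinguished invariant polarization, which contains an invariant $\omega$-compatible complex structure $J$. Any two such complex structures are homotopic through others of the same kind.
\end{enumerate}
\end{theorem}

The complex structure gives rise to an equivariant spinor bundle $\Sz_{\ol{T}\M}$. Two finite-rank versions of this bundle are constructed in \cite[Theorems 1.3 and 1.4]{LMS}, and our method recovers both theorems. The first involves the quasi-Hamiltonian space $M$ of $\M$ \cite{AMM}, and the $LG\times G$-manifold $\N$ with quotient maps
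\[ \M=\N/G\ \stackrel{p}{\longleftarrow}\ \N\ \stackrel{q}{\longrightarrow}\ \N/LG=M. \]

\begin{theorem}\label{th:twisted}
There is a $\Spin_c$-structure $\Sz_{q^*TM}$ on $q^*TM$, equivariant for the spin extension of $LG\times G$ and canonical up to equivariant homotopy. If $G$ is simply connected, this extension is $\wh{LG}^{\on{spin}}\times G$.
\end{theorem}

The spin extensions are defined in Section \ref{sec:twisted}. The simply connected case is the one proved in \cite[Theorem 5.4]{LMS}; see also Remark \ref{rem:so3}. For the second version, let $T\subset G$ be a maximal torus, with normalizer $N(T)$ and integral lattice $\Lambda\subset\ft$. We view $\ft$ as a space of constant connections.

\begin{theorem}\label{th:abel}
If $\Phi$ is transverse to $\ft$, then a choice of positive roots determines a $\Spin_c$-structure on $\X=\Phi^{-1}(\ft)$, up to homotopy. It is equivariant for the spin extension of $\Lambda\rtimes N(T)$.
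\end{theorem}

In \cite{LMS}, coadjoint orbits are treated first. The general case rests on the symplectic cross-section theorem of \cite{MW}: complex structures are built over slices and then patched. The passage to $M$ needs two connections adapted to the slices, a regularization of the non-smooth family $|\partial+\on{ad}_\mu|^{1/2}$, and a comparison of the resulting metrics on cross-sections. Earlier constructions of twisted $\Spin_c$-structures on $M$ are due to Alekseev--Meinrenken \cite{AM2}, who used Dirac geometry, and to Song \cite{Song}, who glued over cross-sections.

We use no slices or cross-sections, and no local complex structures. Multiplying the parallel transport of $\mu$ by two cut-off functions gives matrix-valued loops $u_1,u_2$ with
\[ \sum_j u_j^*u_j=1,\qquad \sum_j u_j^*\,\partial\, u_j=\partial+\on{ad}_\mu . \]
The operator $\sum_j u_j^*(1+|\partial|)^{1/2}u_j$ is then a smooth, gauge equivariant isomorphism from $H^{1/2}$ to $H^0$. It turns $p^*\omega$ into a family of skew-adjoint Fredholm operators $A$, and the complex structure is $A/|A|$. Theorem \ref{th:main} needs just one estimate, Lemma \ref{lem:comm}, which is a short computation with Fourier series. The other two theorems then follow from the standard theory of Fock spaces.

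The completion, the polarization, the space $\N$, and the idea of dividing by the spin representation are taken from \cite{LMS}. We prove everything that we use from that paper. Writing a connection as a compression of the trivial one goes back to Narasimhan--Ramanan \cite{NR}. For polar decomposition on symplectic Hilbert spaces see \cite{CM}, and for connections on the path fibration defined by cut-offs see \cite{MS,AM1}.

Section \ref{sec:operators} collects the operator theory, and Section \ref{sec:paths} introduces the loops $u_j$. Theorems \ref{th:main}, \ref{th:twisted} and \ref{th:abel} are proved in Sections \ref{sec:main}, \ref{sec:twisted} and \ref{sec:abel}, in that order.

\section{Operators modulo Hilbert--Schmidt terms}\label{sec:operators}
\subsection{Notation}
Families of operators are understood to be smooth in the operator norm. We write $S\sim S'$ if $S-S'$ is Hilbert--Schmidt and depends smoothly on the parameters in the Hilbert--Schmidt norm. This relation respects sums, products, adjoints and inverses. A family that factors smoothly through a bundle of finite rank is $\sim0$. A complex structure $J$ is \emph{compatible} with $\omega$ if $\omega(\cdot,J\cdot)$ is an inner product defining the topology.

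\subsection{Compatible complex structures}
\begin{lemma}\label{lem:polar}
Let $A$ be an invertible skew-adjoint endomorphism of a real Hilbert bundle with metric $(\cdot,\cdot)$, and put $|A|=(-A^2)^{1/2}$. The \emph{polar part} $J=A|A|^{-1}$ is a smooth orthogonal complex structure, compatible with the form $(A\cdot,\cdot)$. If $A^2\sim-1$, then $J\sim A$.
\end{lemma}
\begin{proof}
The operator $|A|$ is positive and invertible, it commutes with $A$, and it is smooth by the holomorphic functional calculus. Hence $J^*=-J$, $J^2=-1$ and $(Av,Jw)=(|A|v,w)$. Finally, $J-A=J(1+A^2)(1+|A|)^{-1}$.
\end{proof}

The next lemma gives the homotopy of \cite[Theorem 2.6]{LMS}.

\begin{lemma}\label{lem:homotopy}
Any two compatible complex structures $J',J''$ on a strongly symplectic Hilbert bundle are joined by a canonical smooth path $J(\tau)$ of compatible complex structures. If $J'\sim J''$, at a point or as families, then $J(\tau)\sim J'$ in the same sense.
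\end{lemma}
\begin{proof}
Let $K_\tau=(1-\tau)J'+\tau J''$. Then $(v,w)_\tau=\omega(v,K_\tau w)$ is an inner product defining the topology, so $K_\tau$ is invertible. The operator $A_\tau=-K_\tau^{-1}$ satisfies $(A_\tau v,w)_\tau=\omega(v,w)$. Take $J(\tau)$ to be its polar part. If $J'\sim J''$, then $A_\tau\sim J'$, and Lemma \ref{lem:polar} gives $J(\tau)\sim J'$.
\end{proof}

\subsection{A commutator estimate}
Put $\Lg=H^0$. Let $J_0$ and $D$ be the operators that multiply the Fourier mode $e^{2\pi ikt}$ by $i\sgn(k)$ and by $d_k=(1+2\pi|k|)^{1/2}$, respectively. Thus $J_0$ is the Hilbert transform, and $D\colon\ol{L}\g\to\Lg$ is an isomorphism. Since $\sum_k d_k^{-4}<\infty$, we have
\begin{equation}\label{eq:partial}
D^{-1}\partial D^{-1}=J_0(1-D^{-2})\sim J_0\qquad\text{on }\Lg.
\end{equation}
For $J_0$, the following estimate is classical \cite[Section 6.3]{PS}.

\begin{lemma}\label{lem:comm}
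Let $u\in H^s(S^1,\on{End}\g)$ act by multiplication. The operators $[J_0,u]$ and $DuD^{-1}-u$ on $\Lg$ have Hilbert--Schmidt norm at most $C\|u\|_{H^s}$. In particular, $u$ is bounded on $\ol{L}\g$.
\end{lemma}
\begin{proof}
The matrix entry from mode $l$ to mode $l+k$ is $c_{kl}\,\wh{u}(k)$, where
\[ c_{kl}=i\big(\sgn(l+k)-\sgn(l)\big),\qquad\text{respectively}\qquad c_{kl}=(d_{l+k}-d_l)/d_l. \]
So it is enough to show that $\sum_l|c_{kl}|^2\le C|k|^{2s}$. In the first case the sum is at most $8|k|$. In the second case, $|d_{l+k}^2-d_l^2|\le2\pi|k|$ shows that $(d_{l+k}-d_l)^2$ is bounded both by $2\pi|k|$ and by $(2\pi|k|)^2d_l^{-2}$. Put $\epsilon=\min(1,2s-1)>0$. The geometric mean of the two bounds, with weights $1-\epsilon$ and $\epsilon$, gives
\[ \sum_l|c_{kl}|^2\le(2\pi|k|)^{1+\epsilon}\sum_l(1+2\pi|l|)^{-1-\epsilon}\le C|k|^{2s}.\qedhere \]
\end{proof}

\section{The path fibration}\label{sec:paths}
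\subsection{The correspondence space}
We generate vector fields by the flows of $\exp(-\tau\xi)$, so that $\xi_\A|_\mu=\partial_\mu\xi$, where $\partial_\mu=\partial+\on{ad}_\mu$. Let $\PG$ be the manifold of paths $\gamma\colon\R\to G$, locally of class $s$, for which $\gamma(t+1)\gamma(t)^{-1}$ does not depend on $t$. It carries the $LG\times G$-action $(\lambda,g)\cdot\gamma=g\gamma\lambda^{-1}$. The equivariant maps
\[ p(\gamma)=\gamma^{-1}\partial\gamma\in\A,\qquad q(\gamma)=\gamma(1)\gamma(0)^{-1}\in G \]
are principal bundles, for $G$ and for $LG$ respectively. The first is trivialized by $\gamma\mapsto\gamma(0)$. Since $\exp$ is surjective, every $LG$-orbit in $\PG$ contains a path $\exp(tX)$. In particular, \emph{every connection is gauge equivalent to a constant one}.

Given $(\M,\omega,\Phi)$, put
\[ \N=\{(m,\gamma)\in\M\times\PG\mid\Phi(m)=p(\gamma)\}\cong\M\times G. \]
Its projections are denoted $p\colon\N\to\M$ and $\Phi_\N\colon\N\to\PG$. The latter is proper.

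We recall why $q\colon\N\to M=\N/LG$ is a principal bundle over a compact manifold (cf.\ \cite[Section 8]{AMM}). Suppose that $\PG|_U\cong U\times LG$ over an open set $U\subset G$. The second component of $\Phi_\N$ is an equivariant map from $\N|_U$ to $LG$. Hence $\N|_U\cong Y\times LG$, where $Y$ is the fiber over the identity. The Banach manifold $Y$ maps properly to $U$, so it is locally compact, and therefore finite-dimensional. These $Y$ are the open pieces of $M$, and the induced map $\Phi_M\colon M\to G$ is proper.

\subsection{Cut-offs}
For a compactly supported function $f$ on $\R$, write $\per(f)(t)=\sum_{k\in\Z}f(t+k)$. Choose real functions $\phi_1\in C_c^\infty(0,1)$ and $\phi_2\in C_c^\infty(\frac12,\frac32)$ with $\per(\phi_1^2+\phi_2^2)=1$. The formula
\[ \beta(v)=\per\big((\phi_1^2+\phi_2^2)\,\gamma^{-1}v\big)\in L\g,\qquad v\in T_\gamma\PG, \]
defines a $G$-invariant principal connection on $\PG\to G$. We pull it back to $\N\to M$. Next, define
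\[ u_j=\per(\phi_j\Ad_\gamma)\in H^s(S^1,\on{End}\g),\qquad j=1,2. \]
These loops depend smoothly on $\gamma$, and $(\lambda,g)$ changes $u_j$ into $\Ad_g u_j\Ad_\lambda^{-1}$. For $\mu=p(\gamma)$ and $\xi\in L\g$ we have
\begin{equation}\label{eq:u}
\sum_j u_j^*u_j=1,\qquad \sum_j u_j^*\,\partial(u_j\xi)=\partial_\mu\xi .
\end{equation}
Indeed, the translates of $\phi_j$ have disjoint supports, so $u_j^*u_j=\per(\phi_j^2)$. The second identity follows from $\partial(\Ad_\gamma\xi)=\Ad_\gamma\partial_\mu\xi$ and $\sum_j\per(\phi_j\phi_j')=0$.

Call a family of operators $D_\gamma\colon\ol{L}\g\to\Lg$, for $\gamma\in\PG$, \emph{admissible} if
\[ D_{(\lambda,g)\cdot\gamma}\Ad_\lambda=\Ad_\lambda D_\gamma,\qquad D_\gamma\sim D,\qquad \la D_\gamma\xi,\xi\ra\ge\la\xi,\xi\ra . \]
Admissible families form a convex set. They consist of isomorphisms, since $D_\gamma$ is an injective compact perturbation of $D$.

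\begin{lemma}\label{lem:cutoff}
\begin{enumerate}
\item The family $D_\gamma=\sum_j u_j^*Du_j$ is admissible.
\item For every admissible family there are operators $B_\gamma\sim J_0$ on $\Lg$ such that
$\la\partial_\mu\xi,\zeta\ra=\la B_\gamma D_\gamma\xi,D_\gamma\zeta\ra$ for $\mu=p(\gamma)$ and $\xi,\zeta\in L\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Equivariance holds because $\Ad_g$ commutes with $D$. The inequality follows from $D\ge1$ and \eqref{eq:u}. By Lemma \ref{lem:comm},
\[ D_\gamma D^{-1}=\sum_j u_j^*(Du_jD^{-1})\sim\sum_j u_j^*u_j=1. \]
(b) Put $v_j=Du_jD_\gamma^{-1}$, so that $v_j\sim u_j$ by Lemma \ref{lem:comm}. By \eqref{eq:u}, the required identity holds for $B_\gamma=\sum_j v_j^*(D^{-1}\partial D^{-1})v_j$. Now \eqref{eq:partial} and Lemma \ref{lem:comm} give $B_\gamma\sim\sum_j u_j^*J_0u_j\sim J_0$.
\end{proof}

\section{The complex structure of a Hamiltonian $LG$-space}\label{sec:main}
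\subsection{The 2-form as an operator}
The connection $\beta$ splits $T\N$ as $q^*TM\times L\g$. Hence the completion of $T\N$, defined as in \eqref{eq:completion}, is the Hilbert bundle
\[ \ol{T}\N=q^*TM\times\ol{L}\g. \]
Changing $\beta$ changes this identification by a smooth bundle map $q^*TM\to L\g$, so the Hilbert bundle structure is canonical. The action of $LG\times G$ is smooth by Lemma \ref{lem:comm}.

Choose a $G$-invariant Riemannian metric on $M$ and an admissible family $D_\gamma$. We use the equivariant isomorphism $1\oplus D_\gamma$ to identify $\ol{T}\N$ with
\[ \Hs=q^*TM\times\Lg. \]
The product metric $(\cdot,\cdot)$ on $\Hs$ is invariant. Let $b\colon\N\times\g\to\Hs$ be the injective bundle map $X\mapsto X_\N$ given by the $G$-action. Since $p^*T\M$ is the quotient of $T\N$ by the $G$-orbit directions, we have
\begin{equation}\label{eq:quotient}
p^*\ol{T}\M=\Hs/b(\g)\cong E,\qquad\text{where } E=b(\g)^\perp.
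\end{equation}

\begin{proposition}\label{prop:A}
The form $p^*\omega$ extends continuously to $\Hs$. The extension is $(A\cdot,\cdot)$ for an invariant skew-adjoint endomorphism $A$ with
\[ A\sim0\oplus J_0,\qquad\ker A=b(\g). \]
\end{proposition}
\begin{proof}
Let $(m,\gamma)\in\N$ and $\mu=\Phi(m)$. For a horizontal vector $w$, let $\nu(w)\in H^{s-1}$ be its image under the differential of $\Phi\circ p$. By \eqref{eq:moment},
\begin{equation}\label{eq:form}
p^*\omega(w+\xi_\N,\,w'+\zeta_\N)=p^*\omega(w,w')-\la\nu(w'),\xi\ra+\la\nu(w),\zeta\ra+\la\partial_\mu\xi,\zeta\ra.
\end{equation}
Since $H^{s-1}\subset H^{-1/2}$, the first three terms extend to the completion. Each of them is represented by an operator that factors through $q^*TM$. The last term is represented by $B_\gamma\sim J_0$, by Lemma \ref{lem:cutoff}. This gives $A\sim 0\oplus J_0$. Invariance, skew-adjointness and the inclusion $b(\g)\subset\ker A$ follow from the density of $T\N$.

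Conversely, suppose that $(w,\xi)\in q^*TM\times\ol{L}\g$ lies in the kernel of the extended form. By invariance we may assume that $\mu$ is constant. Taking $w'=0$ and $\zeta$ smooth in \eqref{eq:form}, we obtain the equation of distributions
\[ \partial\xi=-[\mu,\xi]-\nu(w). \]
Thus $\xi\in H^r$ implies $\xi\in H^{\min(r+1,s)}$, and by iteration $\xi\in H^s$. So $(w,\xi)$ belongs to $T\N$. Its image in $T\M$ is zero, because $\omega^\flat$ is injective. Hence it lies in $b(\g)$.
\end{proof}

\subsection{The polarization}
Let $J_\mu=\partial_\mu/|\partial_\mu|$, defined to be zero on $\ker\partial_\mu$. These operators satisfy $J_{\lambda\cdot\mu}=\Ad_\lambda J_\mu\Ad_\lambda^{-1}$. For constant $\mu$, the operator $\partial_\mu$ acts on the $k$-th Fourier mode as $2\pi ik+\on{ad}_\mu$, so $J_\mu=J_0$ on all but finitely many modes. It follows that every $J_\mu$ is bounded on $\ol{L}\g$.

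For $m\in\M$, let $a_m\colon\ol{L}\g\to\ol{T}_m\M$ be the map $\xi\mapsto[(0,\xi)]$. As in \cite{LMS}, the \emph{distinguished polarization} at $m$ consists of the complex structures $J$ such that
\begin{equation}\label{eq:pol}
Ja_m\sim a_mJ_\mu,\qquad\mu=\Phi(m).
\end{equation}
This condition is $LG$-invariant. Under \eqref{eq:quotient}, the map $a_m$ is $D_\gamma$ followed by the orthogonal projection onto $E$. It is therefore Fredholm, and so the solutions of \eqref{eq:pol}, if there are any, form a single Hilbert--Schmidt class.

\begin{proof}[Proof of Theorem \ref{th:main}]
Equivariant bundles and invariant tensors descend along the principal $G$-bundle $p\colon\N\to\M$. Hence \eqref{eq:quotient} makes $\ol{T}\M$ a smooth $LG$-equivariant Hilbert bundle, with $T\M$ dense. By Proposition \ref{prop:A}, the operator $A$ is skew-adjoint and Fredholm, with $E=(\ker A)^\perp$. So $A|_E$ is invertible, which proves (a).

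Let $J$ be the polar part of $A|_E$. By Lemma \ref{lem:polar} it is a compatible complex structure. It is invariant, and so it descends to $\ol{T}\M$. Extending it by zero on $b(\g)$, we have
\begin{equation}\label{eq:J}
J\sim A\sim0\oplus J_0.
\end{equation}
As a map into $\Hs$, we have $a_m\sim D$. Therefore $Ja_m\sim J_0D=DJ_0\sim a_mJ_0$. This proves \eqref{eq:pol} when $\mu$ is constant, and by invariance it holds everywhere. Uniqueness up to homotopy is Lemma \ref{lem:homotopy}; the path constructed there is canonical, hence invariant.
\end{proof}

\section{The twisted $\Spin_c$-structure}\label{sec:twisted}
\subsection{Spinor modules}
Let $\Ks$ be a separable real Hilbert space with an orthogonal complex structure $I$. Its spinor module $\Sz_I$ is the completed exterior algebra of the $+i$ eigenspace of $I$, with Clifford action $\varrho$ and grading operator $\varepsilon$. Let $\Ores(\Ks)$ be the group of orthogonal $R$ with $RIR^{-1}\sim I$. An \emph{implementer} of $R$ is a unitary $U$ on $\Sz_I$ with $U\varrho(v)U^{-1}=\varrho(Rv)$ for all $v$. We use the following standard facts. Parts (a) and (b) are in \cite{SS} and \cite[Chapters 2 and 3]{PR}. For the Pfaffian line bundle in (c), see \cite[Chapter 12]{PS} and \cite{Lud}.

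\begin{theorem}\label{th:fock}
\begin{enumerate}
\item Only scalars commute with the Clifford action on $\Sz_I$.
\item For every orthogonal complex structure $I'\sim I$, the space $L_{I'}=\Hom_{\Cl(\Ks)}(\Sz_I,\Sz_{I'})$ is spanned by a unitary operator, which is even or odd. Every $R\in\Ores(\Ks)$ has an even or odd implementer, unique up to $\on{U}(1)$.
\item The lines $L_{I'}$ form a smooth line bundle over the Hilbert manifold of all such $I'$. The pairs $(R,U)$ form a Banach Lie group, which acts smoothly on this bundle by $\ell\mapsto(\wedge R)\,\ell\,U^{-1}$.
\end{enumerate}
\end{theorem}

Given a smooth homomorphism $\Gamma\to\Ores(\Ks)$, the \emph{spin extension} $\wh\Gamma$ is the group of pairs $(g,U)$, where $U$ implements $g$. We embed the central circle by $z\mapsto(1,z^{-1})$, which is the convention of \cite{LMS}. Equivariance is meant in the graded sense: an element with odd $U$ reverses the grading, and intertwines Clifford multiplication up to sign. If $\Gamma$ is connected, all implementers are even.

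The following is a version for families of \cite[Proposition 2.3]{LMS}.

\begin{proposition}\label{prop:divide}
Let $W$ be a $\Gamma$-equivariant Euclidean vector bundle of finite rank, and let $\J\sim0\oplus I$ be an invariant orthogonal complex structure on $W\times\Ks$. Then $W$ has even rank, and
\[ \Sz_W=\Hom_{\Cl(\Ks)}(\Sz_I,\Sz_\J) \]
is a smooth $\wh\Gamma$-equivariant graded spinor bundle for $W$, on which the central circle acts with weight one. Evaluation identifies $\Sz_W\otimes\Sz_I$ with $\Sz_\J$.
\end{proposition}
\begin{proof}
Along a path of real skew-adjoint Fredholm operators, the dimension of the kernel is constant modulo $2$ \cite{AS}. The linear path from $\J$ to $0\oplus I$ thus shows that $W$ has even rank. For $w\in W$ and $(g,U)\in\wh\Gamma$, define the actions on $f\in\Sz_W$ by
\[ w\cdot f=\varrho(w)f\varepsilon,\qquad (g,U)\cdot f=(\wedge g)fU^{-1}. \]
They are compatible in the graded sense.

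A local orthonormal frame gives $W$ a constant complex structure $I_W$. The spinor module of $I_W\oplus I$ is $\Sz_{I_W}\otimes\Sz_I$, with $(w,v)$ acting as $\varrho(w)\otimes\varepsilon+1\otimes\varrho(v)$. Apply Theorem \ref{th:fock}(b) to $\J\sim I_W\oplus I$. It gives $\Sz_\J=L_\J\otimes\Sz_{I_W}\otimes\Sz_I$, and then (a) gives
\[ \Sz_W=L_\J\otimes\Sz_{I_W}. \]
By (c), this is a smooth spinor bundle over the domain of the frame. A change of frame, or an element of $\wh\Gamma$, is given locally by an orthogonal matrix $R$ on $W$ and a pair $(g,U)$. The map $R\oplus g$ is implemented by $V\otimes U$, where the finite matrix $V$ implements $\pm R$, according to the parity of $U$. The induced map on $L_\J\otimes\Sz_{I_W}$ is the tensor product of the action in (c) with $V$, and so it is smooth.
\end{proof}

\subsection{Passage to the quasi-Hamiltonian space}
Take $\Ks=\Lg\oplus\g$, with $(\lambda,g)\in LG\times G$ acting as $\Ad_\lambda\oplus\Ad_g$. Let $I$ be $J_0$ on the non-constant modes, and the standard complex structure $(X,Y)\mapsto(-Y,X)$ on the remaining $\g\oplus\g$. By Lemma \ref{lem:comm}, the action is a smooth homomorphism into $\Ores(\Ks)$. This defines the spin extension of $LG\times G$. Its restriction to $LG$ is the group $\wh{LG}^{\on{spin}}$ of \cite{LMS}.

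\begin{proof}[Proof of Theorem \ref{th:twisted}]
Identify $\g$ with $\ker A$ by the equivariant isometry $b(b^*b)^{-1/2}$. Then
\[ q^*TM\times\Ks=\Hs\times\g=E\times(\g\oplus\g). \]
Let $\J$ be the sum of $J$ and the standard complex structure on $\g\oplus\g$. It is orthogonal and invariant, and $\J\sim0\oplus I$ by \eqref{eq:J}. Proposition \ref{prop:divide} produces $\Sz_{q^*TM}$.

The choices were an invariant metric on $M$, a $G$-invariant connection $\beta$, and an admissible family $D_\gamma$. Each ranges over a convex set. Given two sets of choices, interpolate linearly and carry out the construction over $\N\times[0,1]$. The result is an equivariant homotopy.

If $G$ is simply connected, then $\Ad\colon G\to\on{SO}(\g)$ lifts uniquely to $\Spin(\g)\subset\Cl(\g)$. This lift implements the $G$-action on $\Ks$. It commutes with the implementers of $LG$, because $LG$ fixes the summand $\g$ pointwise. Hence the spin extension is $\wh{LG}^{\on{spin}}\times G$.
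\end{proof}

\begin{remark}
The operator $|A|^{1/2}$ is a $J$-linear isometry from the metric $\omega(\cdot,J\cdot)$ on $E$ to the metric $(\cdot,\cdot)$. Consequently
\[ \Sz_{q^*TM}\otimes\Sz_I\cong\Sz_\J\cong p^*\Sz_{\ol{T}\M}\otimes\wedge\g^\C. \]
This is the relation by which the twisted $\Spin_c$-structure is obtained from $\Sz_{\ol{T}\M}$ in \cite[Section 5]{LMS}.
\end{remark}

\begin{remark}\label{rem:so3}
For general $G$, the spin extension in Theorem \ref{th:twisted} cannot be replaced by $\wh{LG}^{\on{spin}}\times G$. Take $G=\on{SO}(3)$ and $\M=LG\cdot0$. Then $M$ is a point, and the path $\gamma=e$ is stabilized by the diagonal copy of $G$. A spinor bundle of central weight one for the product group would therefore split $\wh{LG}^{\on{spin}}$ over the constant loops. But there the extension is $\on{U}(2)\to\on{SO}(3)$, which does not split.
\end{remark}

\section{Abelianization}\label{sec:abel}
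Embed $\Gamma=\Lambda\rtimes N(T)$ in $LG\times G$ by $(\ell,h)\mapsto(\exp(t\ell)h,h)$. This group preserves $\ft\subset\Lg$, and hence its orthogonal complement, which we denote by $\Lg/\ft$. The positive roots and the positive Fourier modes define a complex structure on $\Lg/\ft$. As in \cite[Section 6]{LMS}, the spin extension of $\Gamma$ is the one defined by this space. The subgroup $\Lambda\times T$ acts trivially on $\ft$, so over this subgroup the extension is the restriction of $\wh{LG}^{\on{spin}}$.

\begin{proof}[Proof of Theorem \ref{th:abel}]
The map $m\mapsto(m,\exp(t\Phi(m)))$ identifies $\X$, equivariantly, with the preimage under $\Phi_\N$ of the paths $\exp(tX)$, $X\in\ft$. Under $\N\cong\M\times G$ and $\PG\cong\A\times G$, we have $\Phi_\N=\Phi\times\on{id}$, and these paths form $\ft\times\{e\}$. So $\Phi_\N$ is transverse to them. Applying $q$, we see that $\Phi_M$ is transverse to $T$, and that $q\colon\X\to\Phi_M^{-1}(T)$ is the pull-back of the covering $\exp\colon\ft\to T$.

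The left-trivialized differential of $\Phi_M$ identifies the normal bundle of $\Phi_M^{-1}(T)$ with the trivial bundle with fiber $\ft^\perp\subset\g$. The orthogonal part of this identification gives an equivariant isometry $q^*TM|_\X\cong T\X\times\ft^\perp$. Thus $\J|_\X$ is a complex structure on $T\X\times\Ks'$, where
\[ \Ks'=\ft^\perp\oplus\Lg\oplus\g=\Lg/\ft\ \oplus\ (\g\oplus\g). \]
Here the first copy of $\g$ on the right is formed from $\ft^\perp$ and $\ft\subset\Lg$. Let $I'$ be the sum of the given complex structure on $\Lg/\ft$ and the standard one on $\g\oplus\g$. The latter is $\Gamma$-invariant, so $\Ks'$ and $\Lg/\ft$ define the same spin extension. Since $\J|_\X\sim0\oplus I'$, Proposition \ref{prop:divide} gives the required spinor bundle for $T\X$. Apart from the positive roots, the choices are those made for Theorem \ref{th:twisted}, and the same interpolation applies.
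\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.
\bibitem{AM1} A.~Alekseev and E.~Meinrenken, \emph{The Atiyah algebroid of the path fibration over a Lie group}, Lett. Math. Phys. \textbf{90} (2009), 23--58.
\bibitem{AM2} A.~Alekseev and E.~Meinrenken, \emph{Dirac structures and Dixmier--Douady bundles}, Int. Math. Res. Not. (2012), 904--956.
\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969), 5--26.
\bibitem{CM} P.~Chernoff and J.~Marsden, \emph{Properties of infinite dimensional Hamiltonian systems}, Lecture Notes in Math. 425, Springer, 1974.
\bibitem{LMS} Y.~Loizides, E.~Meinrenken and Y.~Song, \emph{Spinor modules for Hamiltonian loop group spaces}, J. Symplectic Geom. \textbf{18} (2020), 889--937. Numbering as in arXiv:1706.07493.
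\bibitem{Lud} M.~Ludewig, \emph{The spinor bundle on loop space}, arXiv:2305.12521.
\bibitem{MW} E.~Meinrenken and C.~Woodward, \emph{Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. \textbf{50} (1998), 417--469.
\bibitem{MS} M.~Murray and D.~Stevenson, \emph{Higgs fields, bundle gerbes and string structures}, Comm. Math. Phys. \textbf{243} (2003), 541--555.
\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Existence of universal connections}, Amer. J. Math. \textbf{83} (1961), 563--572.
\bibitem{PR} R.~Plymen and P.~Robinson, \emph{Spinors in Hilbert space}, Cambridge University Press, 1994.
\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.
\bibitem{SS} D.~Shale and W.~F.~Stinespring, \emph{Spinor representations of infinite orthogonal groups}, J. Math. Mech. \textbf{14} (1965), 315--322.
\bibitem{Song} Y.~Song, \emph{Dirac operators on quasi-Hamiltonian $G$-spaces}, arXiv:1503.03150.
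\end{thebibliography}
\end{document}
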